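# Maximum likelihood learns a population of parameters optimally for every number of trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ coins has a bias drawn from an unknown distribution and is tossed $t$ times. The nonparametric maximum likelihood estimator (NPMLE) of this distribution was known to be minimax optimal in Wasserstein distance for $t\le n^{1/4-\varepsilon}$. We prove that it is optimal, up to constants, for all $n$ and $t$. This settles a conjecture of Vinayak, Kong, Valiant and Kakade. The result holds in every dimension and for unequal trial counts with sufficiently light tails. In one dimension, we also prove that NPMLE plug-in estimates of smooth functionals are efficient and satisfy Wilks' theorem, and we determine the Wasserstein rate for smooth populations. Some restriction on the trial counts is necessary: in two dimensions, adding units with two trials each can make the NPMLE inconsistent.

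## 1. Introduction

Let $\theta_1,\dots,\theta_n$ be i.i.d. from an unknown distribution $G$ on $\Theta=[0,1]^d$. We observe $X_i=(X_{i1},\dots,X_{id})$, where the $X_{ij}$ are conditionally independent $\mathrm{Bin}(t_i,\theta_{ij})$ and the counts $t_i\ge1$ are known. Write $b_\tau(x\mid\theta)$ for this mass function with $\tau$ trials, and put
$$f_{F,\tau}=\int b_\tau(\cdot\mid\theta)\,dF(\theta),\qquad \ell(F)=\sum_i\log f_{F,t_i}(X_i).$$
An NPMLE $\hat G$ is any maximizer of $\ell$ over distributions on $\Theta$ [KW]. We write $F\phi=\int\phi\,dF$ and $W_1(F,G)=\sup_{\mathrm{Lip}(\phi)\le1}(F-G)\phi$. The unobserved empirical distribution of the $\theta_i$ is $G_n$.

### Previous results

Take $d=1$ and $t_i\equiv t$.

- Tian, Kong and Valiant [TKV] obtained the optimal rate $1/t$ for $t\le c\log n$ by moment matching.
- Vinayak, Kong, Valiant and Kakade [VKVK] proved that the NPMLE attains the rate $1/t+1/\sqrt{t\log n}$ for $t\le n^{2/9-\varepsilon}$, with a matching lower bound. They conjectured that the range extends to $n^{2/3-\varepsilon}$.
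- Musco, Musco, Rosenblatt and Singh [MMRS] reached $t\le n^{1/4-\varepsilon}$, the best unconditional range I know of.

Lee and Kennedy [LK] found the pointwise minimax rate for a Hölder mixing density with unequal $t_i$, using a series estimator. They asked how smoothness changes the Wasserstein rate. Root-$n$ results for NPMLE functionals are known for certain fixed kernels under conditions on $G$; see [LT, vdG, ZV].

### New results

Let $t=\min_it_i$ and $N(\tau)=\#\{i:t_i\ge\tau\}$. Following the effective sample size idea of [LK], define
$$I(k)=\sum_{i:\,t_i\ge k}e^{-k^2/t_i},\qquad M=\min\{k\in\mathbb N,\ k\ge1: I(k)\le k^d\}.$$
Our condition on the trial counts is that, for some $\alpha>1$ and $K\ge1$,
$$N(\tau')\le K(\tau/\tau')^{\alpha}N(\tau)\qquad\text{for all }t\le\tau\le\tau'.\tag{T}$$
Let $e_d(n)=\sup_G\mathbb E\,W_1(G_n,G)$. Its order is $n^{-1/2}$ for $d=1$, $\sqrt{\log(en)/n}$ for $d=2$, and $n^{-1/d}$ for $d\ge3$; see [AKT, BL].

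**Theorem 1.** Under (T), for every $G$, every NPMLE satisfies
$$\mathbb E\,W_1(\hat G,G)\le C_{d,\alpha,K}\big(1/M+\mathbb E\,W_1(G_n,G)\big).$$
For arbitrary trial counts, every estimator $\tilde G$ satisfies
$$\sup_G\mathbb E\,W_1(\tilde G,G)\ge c_d\big(1/M+e_d(n)\big).$$

Call the counts *comparable* if $\max_it_i/t$ is bounded by a constant. Then (T) holds and $M\asymp\min\{t,\sqrt{t\log(e+n/t^{d/2})},\,n^{1/d}\}$. In particular, for $d=1$ and **all** $n,t\ge1$, the NPMLE attains the minimax rate
$$\frac1t+\frac1{\sqrt{t\log(en)}}+\frac1{\sqrt n}.$$
Condition (T) also holds for the profiles $t_i\asymp(n/i)^{1/\alpha}$ of [LK] when $\alpha>1$. There the rate is $n^{-1/(2\alpha+d)}$.

In the next two theorems, $d=1$, the counts are comparable, and $m=\min\{t,\sqrt{t\log(en)}\}$. Hölder norms are as in [LK], so $C^1$ means Lipschitz.

**Theorem 2 (functionals and inference).** Let $s\ge1$.

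(i) For every $G$,
$$\mathbb E\sup_{\|\phi\|_{C^s}\le1}|\hat G\phi-G\phi|\le C(m^{-s}+n^{-1/2}).$$
For some $\phi$ in this ball, no estimator of $G\phi$ has worst-case risk of smaller order.

(ii) Fix $G$ and $\phi\in C^s$ with $\mathrm{Var}_G\phi>0$. If $n\to\infty$ and $m^{2s}/n\to\infty$, then
$$\hat G\phi=G_n\phi+o_P(n^{-1/2}),\qquad 2\Big[\ell(\hat G)-\max_{F:\,F\phi=G\phi}\ell(F)\Big]\Rightarrow\chi^2_1 .$$

Thus, once $t\gg n^{1/s}/\log n$, the NPMLE is asymptotically as good as observing the $\theta_i$. By contrast, $n^{-1}\sum_i\phi(X_i/t_i)$ generally has bias of order $1/t$ and needs $t\gg\sqrt n$, however smooth $\phi$ is.

**Theorem 3 (smooth populations).** Let $\beta>0$ and $L_0>1$. Over mixing densities with $C^\beta$ norm at most $L_0$, the minimax $W_1$ risk has order $m^{-1-\beta}+n^{-1/2}$. A smoothed NPMLE attains it.

This answers the question of [LK] for comparable counts.

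**Theorem 4 (more data can break the NPMLE).** Let $d=2$. There is $c>0$ with the following property. For each $n_1$ there are $T\ge n_1$, $n_0$ and $G$ such that, given $n_1$ units with $T$ trials and $n_0$ units with two trials, every NPMLE has $W_1(\hat G,G)\ge c$ with probability tending to one as $n_1\to\infty$.

By Theorem 1, the NPMLE from the first $n_1$ units alone has risk $O(\sqrt{\log n_1/n_1})$. So (T) cannot simply be dropped. I do not know whether it can be dropped when $d=1$.

### Method

Earlier proofs use only $\ell(\hat G)\ge\ell(G)$. For $d=1$, the resulting Hellinger bound controls even the mean only to about $t^{1/4}n^{-1/2}$, which exceeds the target once $t>n^{2/3}$.

We also use that $\hat G$ is the average of its own posteriors. If these posteriors were systematically displaced from the data, tilting the binomial kernel would raise the likelihood more than a model of that dimension can. To avoid logarithmic losses, we prove a likelihood bound for arbitrary finite-dimensional convex models.

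Constants $c,C>0$ depend only on the fixed parameters $d,\alpha,K,s,\beta,L_0$ and the comparability constant.

## 2. Polynomials

Let $\Pi_k$ be the real polynomials of degree at most $k$ in each variable. Put $k(\tau)=\lfloor\sqrt\tau/3\rfloor$.

We use Jackson's theorem in the following form. For $k\ge0$ and Lipschitz $\phi$, there is $J_k\phi\in\Pi_k$ with
$$\|\phi-J_k\phi\|_\infty\le C\,\mathrm{Lip}(\phi)/(k+1),\qquad \mathrm{Lip}(J_k\phi)\le C\,\mathrm{Lip}(\phi).\tag{1}$$
If $d=1$, $s\ge1$ and $\|\phi\|_{C^s}\le1$, there is likewise $P\in\Pi_k$ with $\|\phi-P\|_\infty\le C(k+1)^{-s}$ and $\mathrm{Lip}(P)\le C$.

To obtain these statements, extend $\phi$ to $[-2,2]^d$, substitute $\theta_j=2\cos u_j$, and take a de la Vallée Poussin mean. This mean commutes with derivatives, and the substitution is bi-Lipschitz over $\Theta$.

For $P\in\Pi_\tau$, let $\psi_\tau$ denote its Bernstein coefficients, so that $P(\theta)=\sum_x\psi_\tau(x)b_\tau(x\mid\theta)$. The next lemma removes a factor $\tau+1$ from the coefficient bound of [VKVK], at the cost of a constant in the exponent.

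**Lemma 2.1.** If $P\in\Pi_k$ and $k\le\tau/2$, then
$$\|\psi_\tau\|_\infty\le3^de^{2dk^2/\tau}\|P\|_\infty.$$
If $k\le k(\tau)$ and $X\sim b_\tau(\cdot\mid\theta)$, then
$$\mathbb E\,e^{\pm(\psi_\tau(X)-P(\theta))}\le\exp\big(C\,\mathrm{Lip}(P)^2/\tau\big).\tag{2}$$

*Proof.* The first claim follows from the case $d=1$, one variable at a time. Let $\|P\|_\infty=1$. The coefficients at $x=0,\tau$ are $P(0),P(1)$.

For $0<x<\tau$, put $p=x/\tau$, $w=1-p+pe^{iu}$ and $z=pe^{iu}/w$. Then $w^\tau P(z)=\sum_y\psi_\tau(y)b_\tau(y\mid p)e^{iyu}$, so
$$|\psi_\tau(x)|\,b_\tau(x\mid p)\le\frac1{2\pi}\int_{-\pi}^{\pi}|w|^\tau|P(z)|\,du .$$
Write $|z|+|1-z|=1/|w|=\cosh v$ with $v\ge0$. Bernstein's ellipse inequality gives $|P(z)|\le e^{kv}$. Since $av-\log\cosh v\le a^2$ for $0\le a\le1$, taking $a=2k/\tau$ gives $|w|^{\tau/2}|P(z)|\le e^{2k^2/\tau}$.

Also $|w|^{\tau/2}\le e^{-\tau p(1-p)u^2/\pi^2}$, and Stirling's bound gives $b_\tau(x\mid p)\ge(8\tau p(1-p))^{-1/2}$. Hence $|\psi_\tau(x)|\le\sqrt{2\pi}\,e^{2k^2/\tau}$.

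For (2), we may assume $k\ge1$, so $\tau\ge9$. The numbers $\tau(\psi_\tau(x+e_j)-\psi_\tau(x))$ are the Bernstein coefficients of $\partial_jP$, with $\tau-1$ trials in coordinate $j$. So changing one of the $d\tau$ tosses changes $\psi_\tau(X)$ by at most $C\,\mathrm{Lip}(P)/\tau$. The bounded differences inequality gives (2). ∎

## 3. Likelihood bounds

### 3.1 Convex models

**Lemma 3.1.** Let $X_i$ be independent with mass functions $f_i$. Let $\mathcal C$ be a convex set, of dimension at most $p$, of tuples $g=(g_1,\dots,g_n)$ of mass functions. Put
$$L(g)=\sum_i\log\frac{g_i}{f_i}(X_i),\qquad H(g)=\sum_i\Big(1-\sum_x\sqrt{g_i(x)f_i(x)}\Big).$$
Then, for an absolute constant $c>0$,
$$\mathbb E\sup_{g\in\mathcal C}e^{L(g)/16+cH(g)}\le6^{p+1}.$$

Related bounds without logarithmic losses are known for the local entropy of convex hulls [CLMQZ] and for the Gaussian NPMLE [HM, WL]. The proof below combines averaging with the truth [vdG] and a volume argument like the one for universal portfolios [BK].

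*Proof.* The set $\mathcal K=\{(1-a)f+ag:0\le a\le\frac12,\ g\in\mathcal C\}$ is convex, of dimension $p'\le p+1$. All integrals are over $\mathcal K$, with Lebesgue measure on its affine hull. The function $L$ is concave, $H$ is convex, and both vanish at $f$.

Every $u\in\mathcal K$ satisfies $u_i\ge f_i/2$. Hence $(f_i-u_i)^2/u_i\le6(\sqrt{f_i}-\sqrt{u_i})^2$, and
$$\mathbb Ee^{L(u)/2}\le e^{-H(u)},\qquad \mathbb Ee^{-L(u)}\le e^{12H(u)}.$$
Define
$$Z(a)=\int e^{-aH},\qquad S_1=\int e^{L/2+H/2},\qquad S_2=\int e^{-L/4-7H/2}.$$
Then $\mathbb ES_1$ and $\mathbb ES_2$ are at most $Z(1/2)$. Shrinking $\mathcal K$ towards $f$ by a factor of 4 gives $Z(1/2)\le4^{p'}Z(2)$.

Fix $g\in\mathcal C$. For $u\in\mathcal K$, let $v=(f+g)/4+u/2\in\mathcal K$. Concavity gives $L(v)\ge L(g)/4+L(u)/2$. Moreover,
$$H(g)\asymp\sum_{i,x}\min\{(g_i-f_i)^2/f_i,\ |g_i-f_i|\},\qquad g-f=4(v-f)-2(u-f).$$
Therefore $H(g)\le C_0(H(v)+H(u))$ for an absolute $C_0$. Changing variables from $v$ to $u$, and then using Cauchy–Schwarz, we get
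$$S_1\ge2^{-p'}e^{L(g)/8+H(g)/(2C_0)}\int e^{L/4-H/2}\ \ge\ 2^{-p'}e^{L(g)/8+H(g)/(2C_0)}\,\frac{Z(2)^2}{S_2}.$$
So the supremum in the lemma, with $c=1/(4C_0)$, is at most $2^{p'/2}\sqrt{S_1S_2}/Z(2)$. Its expectation is at most $(4\sqrt2)^{p'}$. ∎

### 3.2 Finite-dimensional envelopes

Substitute $\theta_j=\sin^2(\vartheta_j/2)$. For complex $\vartheta=u+iv$, we have $|\theta_j|=(\cosh v_j-\cos u_j)/2$ and $|\theta_j|+|1-\theta_j|=\cosh v_j$. Thus
$$|b_\tau(x\mid\theta)|=b_\tau(x\mid\tilde\theta)\prod_j\cosh^\tau v_j,\qquad \tilde\theta_j=\frac{|\theta_j|}{\cosh v_j}\in[0,1],\tag{3}$$
and $|\tilde\theta_j-\theta_j(u)|\le v_j^2/4$.

Partition $\vartheta\in[0,\pi]^d$ into $k^d$ equal cubes, called cells. Let $\mathcal W_k$ be the span of $\Pi_{2k}$ and the cell indicators. Its dimension is at most $Ck^d$.

**Lemma 3.2.** For $x$ in a finite set, let $\kappa(x\mid\theta)$ be entire in $\theta$ and nonnegative on $\Theta$. Suppose $\sum_x|\kappa(x\mid\theta)|\le B$ on the strip $\max_j|\mathrm{Im}\,\vartheta_j|\le y$. Then there is $U\ge\kappa$ on $\Theta$, with each $U(x\mid\cdot)\in\mathcal W_k$, such that
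$$\sup_{\theta\in\Theta}\sum_x(U-\kappa)(x\mid\theta)\le CB\big(1+(ky)^{-1}\big)^de^{-ky/2}.$$

*Proof.* Let $\sigma_k$ be the de la Vallée Poussin mean in $\vartheta$ that reproduces degrees up to $k$. Then $\sigma_k\kappa\in\Pi_{2k}$. Put $r=\kappa-\sigma_k\kappa$.

A periodic analytic function bounded by $B$ on a strip of half-width $\delta$ is, on the central line, within $CBe^{-k\delta}$ of a trigonometric polynomial of degree $k$ [A]. Apply this to $\sum_xa_x\kappa(x\mid\cdot)$ with $|a_x|\le1$, one variable at a time. It gives $\sum_x|r|\le CBe^{-ky/2}$ on the strip of half-width $y/2$.

By the mean value inequality, the supremum of $|r(x\mid\cdot)|$ on a real cube of side $y/4$ is at most $C$ times its average on the concentric polydisc of radius $y/2$. Each cell $A$ is covered by $C(1+(ky)^{-1})^d$ such cubes. Hence $\sum_x\sup_A|r|$ obeys the stated bound. Take $U=\sigma_k\kappa+\sum_A1_A\sup_A|r|$. ∎

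### 3.3 The main estimate

Let $\pi_i^F$ be the posterior of $\theta_i$ given $X_i$ under the prior $F$. The EM update of $F$ is $\mathcal EF=n^{-1}\sum_i\pi_i^F$. It is classical [La, Li] that $\ell(\mathcal EF)\ge\ell(F)$, and that
$$\frac1n\sum_i\frac{b_{t_i}(X_i\mid\theta)}{f_{\hat G,t_i}(X_i)}\le1\quad\text{on }\Theta,\ \text{with equality $\hat G$-a.e.}\tag{4}$$
In particular, $\mathcal E\hat G=\hat G$. Put
$$\bar M=\max\{M,\lceil\sqrt t\,\rceil\},\qquad D=\bar M^d\log^d(e+n/\bar M^d),\qquad \mathcal S=\{F:\ell(F)\ge\ell(G)\}.$$

**Proposition 3.3.** Assume (T).

(a) If $\tau\ge1$ is an integer, $N(\tau)>0$ and $k\le\tau/2$, then
$$\mathbb E\sup_{F\in\mathcal S}\ \sup_{P\in\Pi_k,\,\|P\|_\infty\le1}|(F-G)P|\le Ce^{2dk^2/\tau}\sqrt{\bar M^d/N(\tau)}.$$

(b) We have
$$\mathbb E\sup_{F\in\mathcal S}\ \sup_{P\in\Pi_{k(t)},\,\mathrm{Lip}(P)\le1}|(\mathcal EF-G_n)P|\le\frac C{\sqrt t}\Big(\sqrt{\frac Dn}+\frac Dn\Big).$$

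*Proof.* We have $N(\bar M^2)\le eI(\bar M)\le e\bar M^d$. Since $\bar M^2\ge t$, condition (T) gives
$$\sum_{t_i>\bar M^2}\log(et_i/\bar M^2)\le N(\bar M^2)+\int_{\bar M^2}^\infty N(\tau)\frac{d\tau}\tau\le C\bar M^d.\tag{5}$$

Both parts use the following reduction. Suppose kernels $\kappa_i$ have envelopes $U_i$ in a common space $\mathcal W_j$, with $\sum_xU_i(x\mid\theta)\le e^{\gamma_i}$. Let $g_{F,i}=e^{-\gamma_i}\int U_i\,dF$, completed to a mass function by an extra outcome that is never observed. The tuples $g_F$ form a convex set of dimension at most $Cj^d$. Lemma 3.1, with $f_i=f_{G,t_i}$, gives
$$\mathbb E\sup_Fe^{L(g_F)/16+cH(g_F)}\le e^{Cj^d}.\tag{6}$$

**(a)** Take $\kappa_i=b_{t_i}$ and $j=(d+2)\bar M$. By (3), Lemma 3.2 applies with $B=e^{dt_iy^2/2}$.

- If $t_i<\bar M$, take $U_i=\kappa_i$ and $\gamma_i=0$.
- If $\bar M\le t_i\le\bar M^2$, take $y=\bar M/t_i$. Then $\gamma_i\le Ce^{-\bar M^2/t_i}$.
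- If $t_i>\bar M^2$, take $y=t_i^{-1/2}$. Then $\gamma_i\le C\log(et_i/\bar M^2)$.

By (5) and $I(\bar M)\le\bar M^d$, we have $\sum_i\gamma_i\le C\bar M^d$. So $L(g_F)\ge-C\bar M^d$ on $\mathcal S$. By (6) and Jensen's inequality, $\mathbb E\sup_{\mathcal S}H(g_F)\le C\bar M^d$.

Now $\sum_i\|g_{F,i}-f_i\|_1^2\le8H(g_F)$. Also $g_{F,i}\ge e^{-\gamma_i}f_{F,t_i}$, so $\|g_{F,i}-f_{F,t_i}\|_1^2\le4\gamma_i$. Therefore
$$\mathbb E\sup_{F\in\mathcal S}\sum_i\|f_{F,t_i}-f_{G,t_i}\|_1^2\le C\bar M^d.$$
Discarding tosses cannot increase total variation, so the sum is at least $N(\tau)\|f_{F,\tau}-f_{G,\tau}\|_1^2$. Finally, $|(F-G)P|\le\|\psi_\tau\|_\infty\|f_{F,\tau}-f_{G,\tau}\|_1$. Lemma 2.1 gives (a).

**(b)** Fix $0<\eta\le1$ and $P\in\Pi_{k(t)}$ with $\mathrm{Lip}(P)\le\eta\sqrt t$. Use the tilted kernels
$$\kappa_i(x\mid\theta)=b_{t_i}(x\mid\theta)\,e^{P(\theta)-\psi_{t_i}(x)}.$$
By (2), $\sum_x\kappa_i\le e^{C\eta^2}$ on $\Theta$.

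We claim that $\sum_x|\kappa_i|\le C$ on the strip with $y=t_i^{-1/2}$. The $\vartheta$-derivatives of $P$ are trigonometric polynomials of degree at most $\sqrt t/3$, bounded by $\sqrt t$ for real $\vartheta$. They are therefore bounded by $e^{d/3}\sqrt t$ on the strip. In the notation of (3), it follows that $|P(\theta)-P(\tilde\theta)|\le C$. The claim now follows from (3) and from (2) at $\tilde\theta$.

Apply Lemma 3.2 with $j=\bar M\lceil2\log(e+n/\bar M^d)\rceil$ in place of $k$. The envelope error is at most $C\bar M^d/n$ if $t_i\le\bar M^2$, and at most $C(t_i/\bar M^2)^{d/2}$ otherwise. By (5), $\sum_i\gamma_i\le C(n\eta^2+\bar M^d)$.

Jensen's inequality under the posterior gives
$$\int\kappa_i(X_i\mid\theta)\,dF\ge f_{F,t_i}(X_i)\exp\big(\pi_i^FP-\psi_{t_i}(X_i)\big).$$
Hence, for all $F\in\mathcal S$,
$$n(\mathcal EF-G_n)P\le L(g_F)+\sum_i\big(\psi_{t_i}(X_i)-P(\theta_i)\big)+C(n\eta^2+\bar M^d).$$
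By (6), (2) and Cauchy–Schwarz,
$$\mathbb E\exp\Big(\frac n{32}\sup_{F\in\mathcal S}(\mathcal EF-G_n)P\Big)\le e^{C(D+n\eta^2)}.$$

The Lipschitz unit ball of $\Pi_{k(t)}$ modulo constants has a $\frac12$-net of size at most $5^{(k(t)+1)^d}\le e^{CD}$. Sum the last display over this net, scaled by $\eta\sqrt t$, and apply Jensen's inequality. The left side of (b) is then at most $Ct^{-1/2}(\eta+D/(n\eta))$. Take $\eta=\min\{1,\sqrt{D/n}\}$. ∎

## 4. The upper bound in Theorem 1

**Case $t\ge M^2$.** Take a point $\theta$ where (4) is an equality, and replace $\theta_j$ by $\theta_je^a/(1-\theta_j+\theta_je^a)$. This multiplies the $i$th term of (4) by $e^{aX_{ij}}(1-\theta_j+\theta_je^a)^{-t_i}$.

The second derivative of the sum at $a=0$ is nonpositive. Integrating it against $\hat G$ gives
$$\sum_i\int(X_{ij}-t_i\theta_j)^2\,d\pi_i^{\hat G}(\theta)\le\frac14\sum_it_i\le Cnt,$$
where the last step uses (T) with $\alpha>1$.

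Since $\hat G=\mathcal E\hat G$, it follows that $\hat G$ is within $C/\sqrt t$ of $n^{-1}\sum_i\delta_{X_i/t_i}$ in $W_1$. The same is true of $G_n$ in expectation. So $\mathbb E\,W_1(\hat G,G_n)\le C/M$.

**Case $t<M^2$.** Here $\bar M=M\ge2$. Sort the $t_i$ in decreasing order and put $M'=M-1$. Some index $i$ has
$$t_i\ge M',\qquad i>\tfrac13M'^d\,e^{M'^2/(2t_i)}.$$
Otherwise $I(M')\le\sum_i\min\{1,(M'^d/3i)^2\}\le\frac23M'^d$, contrary to the definition of $M$.

For this $i$, let $\tau_*=\min\{t_i,M^2\}\ge\max\{t,M/2\}$. Using (T) for the second inequality, we get
$$N(\tau_*)\ge cM^de^{M^2/(8\tau_*)},\qquad N(\tau)\ge cM^d(M^2/\tau)^\alpha\quad(t\le\tau\le\tau_*).\tag{7}$$

Let $\tau_l=\min\{4^lt,\tau_*\}$ for $0\le l\le r$, where $r$ is the first index with $\tau_r=\tau_*$. Put $k_l=k(\tau_l)$ and $k_{r+1}=\max\{k_r,\lfloor M/(8\sqrt d)\rfloor\}\le\tau_*/2$. For 1-Lipschitz $\phi$, write $P_l=J_{k_l}\phi$ and
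$$\phi=P_0+\sum_{l=1}^{r}(P_l-P_{l-1})+(P_{r+1}-P_r)+(\phi-P_{r+1}).$$
We bound the expected supremum over $\phi$ of $\hat G-G$ applied to each of these four terms.

1. By (7), $n/M^d\ge c(M^2/t)^\alpha$. As $\alpha>1$, this gives $D/n\le Ct/M^2$. By (1) and Proposition 3.3(b), $P_0$ contributes at most $C/M+C\,\mathbb E\,W_1(G_n,G)$.

2. We have $\|P_l-P_{l-1}\|_\infty\le C\tau_l^{-1/2}$. By Proposition 3.3(a) and (7), the sum contributes at most
$$C\sum_l\tau_l^{-1/2}(\tau_l/M^2)^{\alpha/2}\le C/M.$$

3. In the same way, $P_{r+1}-P_r$ contributes at most
$$C\tau_*^{-1/2}e^{M^2/(32\tau_*)}e^{-M^2/(16\tau_*)}\le C/M.$$

4. By (1), $\|\phi-P_{r+1}\|_\infty\le C/M$.

Adding these bounds proves the claim. ∎

## 5. Lower bounds

Let $Q_k$ be the orthonormal Legendre polynomials on $[0,1]$, and let $w(q)=(q(1-q))^R$ for a sufficiently large fixed integer $R$. We use perturbations built from $wQ_k$, as in [LK], and three known facts.

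**(L1)** Suppose $1+g$ is a density on $\Theta$, and $g$ is orthogonal in its first variable to polynomials of degree less than $k$. Then the Kullback–Leibler divergence from the data law under $1+g$ to the data law under the uniform density is at most $I(k/2)\|g\|_2^2$.

Indeed, the $\chi^2$ divergence of one observation is diagonal in the tensor Legendre basis. Its one-dimensional eigenvalues are
$$\prod_{j<k}\frac{\tau-j}{\tau+j+2}\le e^{-k^2/(3\tau)}1\{k\le\tau\};$$
see [D] and [LK, Lemma 1].

**(L2)** We have $\int_AQ_k^2\ge c|A|$ for intervals $A\subset[\frac14,\frac34]$ with $|A|\ge C/k$, and $\|wQ_k\|_2\ge c$. Both follow from Laplace's asymptotic formula [S, §8.21].

**(L3)** For $k\ge1$ and $0\le u\le R-1$, we have $\|wQ_k\|_{C^u}\le Ck^u$, where $C^0$ is the sup norm [LK, proof of Lemma 5].

**The term $1/M$ in Theorem 1.** Split $[\frac14,\frac34]^d$ into $(8M)^d$ equal cubes $A$. For signs $\xi=(\xi_A)$, choose $h_\xi$ with $|h_\xi|\le1$ and $\mathrm{Lip}(h_\xi)\le CM$, equal to $\xi_A$ on the concentric half-size cube of $A$.

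For a large integer $C_1$, the polynomial $P_\xi=J_{C_1M}h_\xi$ is within $\frac12$ of $h_\xi$. For a sufficiently larger integer $C_2$, set
$$g_\xi(\theta)=a\,w(\theta_1)Q_{C_2M}(\theta_1)P_\xi(\theta).$$
By (L3), $|g_\xi|\le Ca$ and $\mathrm{Lip}(g_\xi)\le CaM$. Also $g_\xi$ is orthogonal in $\theta_1$ to degrees below $2M$. So for small $a$, the function $1+g_\xi$ is a density, and the divergence in (L1) is at most $Ca^2M^d$.

If $\xi$ and $\xi'$ differ on at least an eighth of the cubes, (L2) gives $\|g_\xi-g_{\xi'}\|_2^2\ge ca^2$. Using $g_\xi-g_{\xi'}$ as a test function shows that the two densities are $ca/M$ apart in $W_1$. The Varshamov–Gilbert bound gives more than $2^{M^d}$ sign vectors that pairwise differ in this way. Fano's inequality, with $a$ a small constant, gives the lower bound $c/M$.

**The term $e_d(n)$.** For $n=1$ we have $M=1$, so assume $n\ge2$. Fix any $G_0$, draw $\xi_1,\dots,\xi_n$ i.i.d. from it, and let $G=n^{-1}\sum_j\delta_{\xi_j}$. A sample of size $n$ from $G$ misses each index with probability $(1-1/n)^n\ge\frac14$.

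Form $G'$ by replacing each missed $\xi_j$ by an independent copy $\xi_j'$. The pairs (data, $G$) and (data, $G'$) have the same law. Write $\|\cdot\|$ for the $W_1$ norm. Jensen's inequality over the missed set gives
$$2\,\mathbb E\,W_1(\tilde G,G)\ge\mathbb E\|G-G'\|\ge\frac14\,\mathbb E\Big\|\frac1n\sum_{j=1}^n(\delta_{\xi_j}-\delta_{\xi_j'})\Big\|\ge\frac14\,\mathbb E\Big\|\frac1n\sum_{j=1}^n\delta_{\xi_j}-G_0\Big\|.$$
Taking the supremum over $G_0$ completes the proof of Theorem 1. ∎

**The lower bounds in Theorems 2 and 3.** For comparable counts, $I(Cm)\le1$. Compare the uniform density with $1+a\,wQ_k$, where $k=\lceil C'm\rceil$ and $C'$ is large. By (L1), the divergence is at most $Ca^2$.

The function $\phi=ck^{-s}wQ_k$ lies in the $C^s$ unit ball, and its means under the two densities differ by at least $cak^{-s}$. Le Cam's two-point bound now gives:

- the term $m^{-s}$, with $a=c$;
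- the term $m^{-1-\beta}$, with $s=1$ and $a=ck^{-\beta}$;
- the term $n^{-1/2}$ in both theorems, on taking instead $k=2R+1$ and $a=cn^{-1/2}$. ∎

## 6. Functionals, Wilks' theorem and smooth populations

Let $d=1$, with comparable counts, so that $\bar M\le C\sqrt{t\log(en)}$. Put $\gamma=1/(32s)$ and $k_s=\max\{k(t),\lfloor m/(8\sqrt s)\rfloor\}$. We claim that
$$\mathbb E\sup_{F\in\mathcal S}\ \sup_{P\in\Pi_{k_s},\,\mathrm{Lip}(P)\le1}\big|(\mathcal EF-G)P-(G_n-G)J_{k(t)}P\big|\le C\big(m^{-s}+n^{-(1+\gamma)/2}\big).\tag{8}$$

The expression inside the absolute value equals
$$(\mathcal EF-G_n)J_{k(t)}P+(\mathcal EF-G)(P-J_{k(t)}P).$$
Apply Proposition 3.3(b) to the first term. Apply Proposition 3.3(a) with $\tau=t$ to the second, using $\mathcal EF\in\mathcal S$ and $e^{2k_s^2/t}\le Cn^\gamma$. The left side of (8) is at most
$$C\big(n^{\gamma-1/2}t^{-1/4}+n^{-1}\big)\log^2(en).$$
If $t\ge n^{8\gamma}$, this is at most $Cn^{-(1+\gamma)/2}$. Otherwise it is at most $Cn^{-1/4}\le Ct^{-s}\le Cm^{-s}$. This proves (8).

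**Proof of Theorem 2.** Approximate $\phi$ within $Cm^{-s}$ by $P\in\Pi_{k_s}$ with $\mathrm{Lip}(P)\le C$. Part (i) follows from (8) and $\mathbb E\,W_1(G_n,G)\le n^{-1/2}$.

In (ii), $t\to\infty$, and $J_{k(t)}P$ is a deterministic function within $Ct^{-1/2}$ of $\phi$. By (8) and Chebyshev's inequality,
$$\sup_{F\in\mathcal S}|(\mathcal EF-G_n)\phi|=o_P(n^{-1/2}).\tag{9}$$
The same holds for $\phi^2\in C^s$. Taking $F=\hat G$ gives the first claim of (ii).

For the second claim, let $\mathrm{pl}(a)=\max\{\ell(F):F\phi=a\}$, with maximizer $F_a$. Put $a_0=G\phi$ and $\hat a=\hat G\phi$. The function $\mathrm{pl}$ is concave and upper semicontinuous. Hence, between $a_0$ and $\hat a$, it is absolutely continuous and $F_a\in\mathcal S$.

Take a point of differentiability $a$ in this interval, and a bounded $h$ with $F_ah=0$. The function
$$\varepsilon\mapsto\mathrm{pl}\big(a+\varepsilon F_a(h\phi)\big)-\ell\big((1+\varepsilon h)F_a\big)$$
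is nonnegative near zero and vanishes at zero. Differentiating gives
$$\mathrm{pl}'(a)\,F_a(h\phi)=n\,(\mathcal EF_a)h.$$

Let $v_a=\mathrm{Var}_{F_a}\phi$. The choice $h=\phi-a$, with (9), gives uniformly in $a$
$$\mathrm{pl}'(a)\,v_a=n\big(\hat a-a+o_P(n^{-1/2})\big)=O_P(\sqrt n).$$
The choice $h=(\phi-a)^2-v_a$ gives
$$\big|(\mathcal EF_a)(\phi-a)^2-v_a\big|=n^{-1}\big|\mathrm{pl}'(a)F_a(\phi-a)^3\big|\le2\|\phi\|_\infty\, n^{-1}|\mathrm{pl}'(a)|\,v_a=o_P(1).$$
By (9) for $\phi$ and $\phi^2$, it follows that $v_a\to\mathrm{Var}_G\phi$ uniformly in probability. Integrating $\mathrm{pl}'$, we obtain
$$2[\mathrm{pl}(\hat a)-\mathrm{pl}(a_0)]=\frac{n(\hat a-a_0)^2}{\mathrm{Var}_G\phi}+o_P(1)\Rightarrow\chi_1^2.\qquad∎$$

**Proof of Theorem 3.** Let $s=1+\beta$ and $k=\lfloor(k_s-1)/2\rfloor$. If $k<1$, then $m$ is bounded and there is nothing to prove. Otherwise $k\asymp m$.

Let $V_k$ be the filtered Legendre operator of [LK, Lemma 7]. It is symmetric, maps into $\Pi_{2k}$, reproduces $\Pi_k$, and is bounded on $L^\infty$ uniformly in $k$. Let $\Phi$ and $\hat\Phi$ be the distribution functions of $G$ and $\hat G$. Then
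$$\|V_k\hat\Phi-\Phi\|_1\le\|V_k\Phi-\Phi\|_\infty+\sup_{|h|\le1}\int_0^1(\hat\Phi-\Phi)V_kh .$$
The first term is at most $Ck^{-1-\beta}$ by Jackson's theorem. The integral equals $-(\hat G-G)P$, where $P'=V_kh$, so that $P\in\Pi_{k_s}$ and $\mathrm{Lip}(P)\le C$. By (8), its expected supremum is at most $C(m^{-1-\beta}+n^{-1/2})$.

Replacing $V_k\hat\Phi$ by a nearest distribution function in $L^1$ at most doubles the error. Since $W_1$ is the $L^1$ distance between distribution functions, the theorem follows. ∎

## 7. Proof of Theorem 4

The units with two trials fix the low moments of $\hat G$. The precise units are fitted one at a time, which inflates a second moment. The NPMLE resolves this conflict by giving too little mass to part of the population.

**Step 1: a limiting problem.** Let $\kappa_y(\lambda)=e^{-\lambda}\lambda^y/y!$. Let $\Lambda$ be standard exponential and let $Y\mid\Lambda\sim\mathrm{Poisson}(\Lambda)$. Then $Y$ is geometric, $\mathbb E\Lambda^2=2$ and $\mathbb EY^2=3$.

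For $z\in\mathbb R^3$, let $V(z)$ be the supremum of $\mathbb E\log\nu_Y(\kappa_Y)$ over families $(\nu_y)_{y\ge0}$ of finitely supported positive measures on $[0,\infty)$ with $\mathbb E\,\nu_Y(1,\lambda,\lambda^2)=z$.

The function $V$ is concave, is at most $\log z_1$, and satisfies $V(az)=V(z)+\log a$. It is finite near $z^0=(1,1,2)$, as one sees by taking all $\nu_y$ equal. Identify a supergradient at $z^0$ with a polynomial $\rho$ of degree at most two. Then $\mathbb E\rho(\Lambda)=1$, and every family with finite moments satisfies
$$\mathbb E[\log\nu_Y(\kappa_Y)-\nu_Y(\rho)]\le V(z^0)-1.$$

Letting $\nu_0$ be a large multiple of a point mass shows that $\rho>0$ on $[0,\infty)$. Put $\mu_y=\max_\lambda\kappa_y(\lambda)/\rho(\lambda)$, so that $c(1+y)^{-3}\le\mu_y\le C$. Optimizing the $\nu_y$ one at a time gives
$$\mathbb E\log\mu_Y\le V(z^0).\tag{10}$$

With $r=\nu(\kappa_y)/\mu_y$, define the deficit
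$$\Delta_y(\nu)=\nu(\rho)-1-\log r=\nu(\rho-\kappa_y/\mu_y)+(r-1-\log r).$$
Both terms on the right are nonnegative, and $\nu(\rho)\le2+2\Delta_y(\nu)$.

Suppose $\rho$ were constant, so $\rho\equiv1$. By (10), $\mathbb E\Delta_Y(\nu_Y)\to0$ along a maximizing sequence for $V(z^0)$. Each $\nu_y$ would then converge to the unit mass at $y$. Fatou's lemma would give $2\ge\mathbb EY^2=3$, which is false. So $\rho(\lambda)\to\infty$ as $\lambda\to\infty$.

On the compact set $\{\rho\le4\}$, we have $\kappa_y/\mu_y\to0$ uniformly as $y\to\infty$. Hence $1\le\rho/4+C(\rho-\kappa_y/\mu_y)$ everywhere once $y\ge y_0$. Since $\inf\rho>0$, every $\nu$ and $y$ satisfy
$$\nu(1)\le\tfrac12+C\,1\{y<y_0\}+C\Delta_y(\nu).\tag{11}$$

**Step 2: the population.** With $C$ from (11), choose $\lambda_0$ so that $C\,\mathbb P(Y<y_0\mid\Lambda>\lambda_0)\le\frac14$.

Obtain $\omega_0$ and $\omega_1$ by adding uniform noise on $[-0.05,0.05]$ to $\frac14\delta_{0.2}+\frac34\delta_{0.6}$ and $\frac34\delta_{0.4}+\frac14\delta_{0.8}$. These laws have disjoint supports and the same first two moments. Draw $q$ from $\omega_1$ if $\Lambda>\lambda_0$, and from $\omega_0$ otherwise. Let $G$ be the law of $(q,\min\{\Lambda,T\}/T)$.

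Use coordinates $(q,\lambda)=(\theta_1,T\theta_2)$, and put $\zeta(F)=(F(q^a\lambda^b))_{0\le a,b\le2}$. The two-trial distribution $f_{F,2}$ is an invertible linear function of $\zeta(F)$.

We let $n_0\to\infty$, then $T\to\infty$, then $n_1\to\infty$. All limits are in probability, and a diagonal argument gives the sequence in the theorem.

In the first limit, $\ell(\hat G)\ge\ell(G)$ forces $f_{\hat G,2}\to f_{G,2}$. Hence
$$\zeta(\hat G)\to\zeta^*=(\mathbb Eq^a\,\mathbb E\Lambda^b)_{a,b}.$$
Because $(q,\Lambda)$ has a density, $\zeta^*$ is interior to the cone generated by the moment vectors of some fixed finite set of points.

In the second limit, couple the precise units with i.i.d. triples $(q_i,\Lambda_i,Y_i)$, so that $X_{i1}/T\to q_i$ and $\mathbb P(X_{i2}=Y_i)\to1$. Put
$$R_i(F)=\frac{n_1f_{F,T}(X_i)}{\max_qb_T(X_{i1}\mid q)}\le n_1,\qquad 1\le i\le n_1.$$

**Step 3: a competitor.** Take an $\varepsilon$-optimal family for $V(z^0)$, and set $F_0=n_1^{-1}\sum_i\delta_{X_{i1}/T}\otimes\nu_{Y_i}$. Since $\mathbb E[q^a\mid Y]$ is constant for $a\le2$, we have $\zeta(F_0)\to\zeta^*$.

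Thus $\zeta(\hat G)-(1-\varepsilon)\zeta(F_0)\to\varepsilon\zeta^*$. With probability tending to one, this vector equals $\zeta(F_1)$ for a positive measure $F_1$ on the fixed finite set. The probability measure $(1-\varepsilon)F_0+F_1$ has the same two-trial likelihood as $\hat G$. Its likelihood on the precise units is therefore no larger than that of $\hat G$. Since $\varepsilon$ is arbitrary,
$$n_1^{-1}\sum_i\log R_i(\hat G)\ge V(z^0)-o_P(1).\tag{12}$$

**Step 4: lost mass.** Divide $\Theta$ into strips according to which $q_i$ is nearest to $q$. Let $\hat\nu_i$ be $n_1$ times the $\lambda$-marginal of $\hat G$ restricted to strip $i$.

For fixed $n_1$, as $T\to\infty$, the normalized first-coordinate likelihood of unit $i$ tends to zero uniformly outside its strip. Also $b_T(Y_i\mid\lambda/T)\to\kappa_{Y_i}(\lambda)$ uniformly. So $R_i(\hat G)\le\hat\nu_i(\kappa_{Y_i})+o_P(1)$.

By (12) and $R_i\le n_1$, each $R_i(\hat G)$ is bounded below by a positive number depending only on $n_1$. We may therefore replace $R_i(\hat G)$ by $\hat\nu_i(\kappa_{Y_i})$ in (12).

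Moreover, $n_1^{-1}\sum_i\hat\nu_i(\rho)=\hat G\rho\to1$. With (10) and the law of large numbers, this gives
$$n_1^{-1}\sum_i\Delta_{Y_i}(\hat\nu_i)\to0.$$

By (11), the strips of units with $\Lambda_i>\lambda_0$ have total $\hat G$-mass at most $\frac34e^{-\lambda_0}+o_P(1)$. With probability tending to one, they cover a fixed neighbourhood of $\operatorname{supp}\omega_1\times[0,1]$. That set has $G$-mass $e^{-\lambda_0}$. Hence $W_1(\hat G,G)\ge c$ with probability tending to one. ∎
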